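\documentclass[11pt,reqno]{amsart}
\usepackage[top=3cm,bottom=3.5cm,inner=3cm,outer=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\eps{\varepsilon}

\begin{document}

\title{Path Ramsey number for random graphs without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Letzter's theorem that, for $pn\to\infty$, with high probability every $2$-colouring of the edges of $G(n,p)$ has a monochromatic path on $(2/3-o(1))n$ vertices. The proof uses a depth-first search and a maximum matching. It needs neither a regularity lemma nor any form of the Gerencs\'er--Gy\'arf\'as theorem, and it applies to every $n$-vertex graph in which any two disjoint sets of size $m$ are joined by an edge, where $m=o(n)$.
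\end{abstract}

\maketitle

\section{Introduction}

Sparse random graphs share many Ramsey properties with complete graphs, and paths provide one of the cleanest examples. Let $P_l$ be the path on $l$ vertices, and let $G\to P_l$ mean that however the edges of $G$ are coloured red and blue, some copy of $P_l$ is monochromatic.

Gerencs\'er and Gy\'arf\'as \cite{GG} showed that the largest $l$ with $K_n\to P_l$ is $2n/3+O(1)$. By a theorem of Beck \cite{Beck}, linearly many edges already suffice to force a monochromatic path of linear length. Dudek and Pra\l{}at \cite{DP1} asked whether the constant $2/3$ persists in $G(n,p)$ as soon as the average degree tends to infinity, and Letzter \cite{L1} proved that it does.

\begin{thm}[Letzter]\label{thm_random}
If $p=p(n)\in(0,1)$ satisfies $pn\to\infty$, then there is $l=(2/3-o(1))n$ such that $G(n,p)\to P_l$ with high probability.
\end{thm}

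The constant is optimal even for $K_n$. If the edges meeting a fixed set of $\lfloor n/3\rfloor$ vertices are blue and the rest are red, then no monochromatic path has more than $2n/3+1$ vertices.

Letzter's proof extends the result of \cite{GG} to almost complete graphs, applies this extension to the reduced graph supplied by the sparse regularity lemma, and lifts the resulting path to $G(n,p)$. The first step can be replaced by an argument about connected matchings, following \L{}uczak \cite{Luc} (see also \cite{L2}). The theorem has since been extended to three colours \cite{DP2} and to cycles \cite{KKM,APS}. To our knowledge, all previous proofs rely on sparse regularity. For the corresponding problem about matchings, Keevash and Michaeli \cite{KM1,KM2} recently avoided regularity, assuming only that the host graph has no large holes. Here an \emph{$m$-hole} is a pair $(A,B)$ of disjoint sets of $m$ vertices each, with no edge between $A$ and $B$.

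We prove Theorem \ref{thm_random} from first principles, using the same weak assumption.

\begin{thm}\label{thm_holes}
Let $0<\eps\le 1/12$ and let $G$ be a graph on $n$ vertices with no $m$-hole, where $1\le m\le \eps\, 3^{-1/\eps^2}n$. Then $G\to P_l$ for some $l\ge(2/3-7\eps)n$.
\end{thm}

Theorem \ref{thm_random} follows by a union bound. Put $d=pn$, $m=\lceil 2n/\sqrt d\,\rceil$ and $\eps=2/\sqrt{\ln d}$. The probability that $G(n,p)$ has an $m$-hole is at most $4^n(1-p)^{m^2}\le 4^ne^{-4n}=o(1)$. Moreover, $\eps\to0$, and for large $d$ we have $m\le 3d^{-1/2}n\le\eps d^{-1/3}n\le\eps\,3^{-1/\eps^2}n$, so Theorem \ref{thm_holes} applies.

The idea behind Theorem \ref{thm_holes} is to treat the two colours differently. If there is no long red path, then between any two disjoint sets of about $n/3$ vertices the red graph has a hole of size $\eps n$. We take a maximal family of such holes in which no pair of vertices is used twice. This family has bounded size, and its Venn diagram does the job of a regular partition.

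Sections \ref{sec_walks} and \ref{sec_matchings} contain one lemma each. We combine them in Section \ref{sec_proof} to prove Theorem \ref{thm_holes}, and we discuss the error term in Section \ref{sec_conclusion}.

\section{Paths along walks}\label{sec_walks}

The following lemma will provide both the red path and the blue path. Its proof is the depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}. Clemens et al.\ \cite{CJK} adapted that argument to paths which visit given sets in cyclic order, and we replace the cyclic order by an arbitrary walk. We say that a hole $(A,B)$ lies \emph{between} $X$ and $Y$ if $A\subseteq X$ and $B\subseteq Y$.

\begin{lem}\label{lem_walk}
Let $V_1,\ldots,V_t$ be disjoint sets of vertices in a graph $F$, and let $R$ be a graph on $[t]$ such that $F$ has no $m$-hole between $V_i$ and $V_j$ whenever $ij\in E(R)$. Suppose that $w_1,\ldots,w_l$ is a walk in $R$, and that each $i$ which appears in it does so at most $|V_i|-tm$ times. Then $F$ contains $P_l$.
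\end{lem}

\begin{proof}
We maintain a path $x_1\ldots x_r$ with $x_a\in V_{w_a}$ for all $a\le r$, a set $U$ of unused vertices, and a set $D_{ij}\subseteq V_i$ of discarded vertices for each ordered pair $(i,j)$ with $ij\in E(R)$. Initially all vertices are in $U$. While $r<l$, we repeat the following step. If $r=0$, move a vertex of $U\cap V_{w_1}$ to the path. Otherwise let $i=w_r$ and $j=w_{r+1}$. If $x_r$ has a neighbour in $U\cap V_j$, move one such neighbour to the end of the path; if not, move $x_r$ to $D_{ij}$. Since $U$ only shrinks, there is never an edge between $D_{ij}$ and $U\cap V_j$.

We claim that all the sets $D_{ij}$ have size at most $m$ throughout. Whenever this holds, every $j$ in the walk satisfies
\[
|U\cap V_j|\ge |V_j|-(|V_j|-tm)-(t-1)m=m.
\]
As $D_{ij}$ is empty unless $j$ is in the walk, the absence of $m$-holes then gives $|D_{ij}|<m$. So the claim still holds after the next step.

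In particular, $U\cap V_{w_1}$ is never empty, so a step can always be made while $r<l$. Each vertex moves at most twice, so eventually $r=l$.
\end{proof}

Taking $R$ to be a single edge, and a walk which visits each of its ends $k-2h$ times, we recover a version of a known fact (compare \cite{DP1,L1,Pok}).

\begin{cor}\label{cor_pair}
Let $X,Y$ be disjoint sets of $k>2h$ vertices each in a graph $F$. Then $F$ contains $P_{2(k-2h)}$ or has an $h$-hole between $X$ and $Y$.
\end{cor}

\section{Connected matchings in blow-ups}\label{sec_matchings}

A graph $H$ is a \emph{blow-up} of a graph $R$ on $[t]$ if $V(H)$ is partitioned into possibly empty parts $V_1,\ldots,V_t$, such that $u\in V_i$ and $v\in V_j$ are adjacent exactly when $ij\in E(R)$. In particular, vertices in the same part have the same neighbours.

\begin{lem}\label{lem_matching}
Let $H$ be a blow-up of a graph on $[t]$. If $H$ has at least $3k+t$ vertices and no $k$-hole, then some component of $H$ contains a matching with $k$ edges.
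\end{lem}

\begin{proof}
Some component $K$ has at least $k$ vertices. Otherwise a union of components would have between $k$ and $2k$ vertices, and there would be a $k$-hole between this union and its complement. Since there is no $k$-hole between $V(K)$ and $Z=V(H)\setminus V(K)$, we have $|Z|<k$.

Let $M$ be a maximum matching in $K$, and suppose that $|M|<k$. The vertices of $K$ not covered by $M$ form an independent set. Remove from this set one vertex of each part that it meets, and call the remainder $U$. Thus every $v\in U$ shares its part with an uncovered vertex $v'\notin U$ of $K$.

If an edge $xy\in M$ had $x$ adjacent to $u\in U$ and $y$ adjacent to $v\in U$ (possibly $u=v$), then replacing $xy$ by $xu$ and $yv'$ would enlarge $M$. So we can choose from each edge of $M$ an end with no neighbour in $U$. Let $A$ be the set of chosen ends.

Every edge spanned by $A\cup U\cup Z$ lies inside $A$ or inside $Z$. Also $|A|,|Z|<k$, while $|A|+|U|+|Z|\ge |V(H)|-|M|-t>2k$. Hence we can extend $A$ and $Z$ to disjoint sets of size $k$ using vertices of $U$. These sets form a $k$-hole, a contradiction.
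\end{proof}

\section{Path Ramsey number for graphs without large holes}\label{sec_proof}

Our partition is the Venn diagram of a few greedily chosen pairs of sets, a device familiar from the work of Frieze and Kannan \cite{FK}. A related grouping of vertices, by vertex covers, appears in \cite{KM2}. The idea of turning a connected matching into a path is \L{}uczak's \cite{Luc}.

\begin{proof}[Proof of Theorem \ref{thm_holes}]
Put $k=\lfloor(1/3-\eps)n\rfloor$, $h=\lceil\eps n\rceil$ and $l=2(k-2h)$. Since $\eps n\ge 3^{1/\eps^2}\ge6$, we have $l\ge(2/3-6\eps)n-6\ge(2/3-7\eps)n>0$. Consider a colouring of $G$ with no red $P_l$. We shall find a blue $P_{2k}$.

Let $(A_1,B_1),\ldots,(A_s,B_s)$ be a maximal family of $h$-holes of the red graph such that the complete bipartite graphs with sides $A_r,B_r$ are pairwise edge-disjoint. Let $H$ be the union of these complete bipartite graphs, regarded as a graph on $V(G)$. It need not be a subgraph of $G$, and none of its edges is a red edge of $G$. Counting its edges gives $sh^2\le n^2/2$, so $2s\le1/\eps^2$.

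The graph $H$ has no $k$-hole. Indeed, if $(X,Y)$ were one, then by Corollary \ref{cor_pair} the red graph would have an $h$-hole between $X$ and $Y$, and we could add it to the family.

Classify the vertices by recording, for each $r\in[s]$, whether they lie in $A_r$, in $B_r$ or in neither. This gives $t=3^s$ parts $V_1,\ldots,V_t$, with respect to which $H$ is a blow-up of a graph $R$ on $[t]$. If $ij\in E(R)$, then every edge of $G$ between $V_i$ and $V_j$ is blue, so the blue graph has no $m$-hole between $V_i$ and $V_j$. By Lemma \ref{lem_walk}, it remains to find a walk in $R$ with at least $2k$ terms, in which each $i$ that appears does so at most $|V_i|-tm$ times.

Delete $t(m+1)$ vertices from each $V_i$, or all of $V_i$ if it is smaller than this. Let $V_i'$ be what is left of $V_i$, and let $H'$ be what is left of $H$. Since $t^2m\le3^{1/\eps^2}m\le\eps n$, we have
\[
|V(H')|-t\ge n-t^2(m+1)-t\ge n-3t^2m\ge 3k.
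\]
Thus, by Lemma \ref{lem_matching}, some component $K$ of $H'$ contains a matching $M$ with $k$ edges.

Let $I$ be the set of indices $i$ for which $V_i'$ meets $K$. Then $R[I]$ is connected, and going around one of its spanning trees gives a walk in $R[I]$ which visits each $i\in I$ at least once and at most $t$ times. Now take the edges of $M$ in turn. For an edge between $V_i'$ and $V_j'$, replace one occurrence of $i$ in the walk by $i,j,i$, which adds one visit to each of $i$ and $j$. The final walk has at least $2k$ terms. As $M$ is a matching, it visits each $i\in I$ at most
\[
t+|V_i'|=|V_i|-tm
\]
times, where the equality holds because $V_i'$ is non-empty. This is the required walk.
\end{proof}

\section{Concluding Remarks}\label{sec_conclusion}

Our argument gives Theorem \ref{thm_random} with $l=2n/3-O(n/\sqrt{\ln(pn)})$. For random graphs this is far from the optimal error term $O(1/p)$, which was obtained by Ara\'ujo, Pavez-Sign\'e and Sanhueza-Matamala \cite{APS} with considerably more work.

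On the other hand, Theorem \ref{thm_holes} assumes nothing about the distribution of edges beyond the absence of holes. Bal and DeBiasio \cite[Problem 5.2]{BD} asked for the weakest bound on the size of holes that forces a monochromatic path on more than $n/2$ vertices. Taking $\eps=1/50$ shows that the answer is linear in $n$.

We do not know whether every $n$-vertex graph $G$ with no $m$-hole satisfies $G\to P_l$ for some $l\ge 2n/3-O(m)$. The analogous statement for matchings is proved in \cite{KM1}.

\begin{thebibliography}{99}

\bibitem{APS} P.~Ara\'ujo, M.~Pavez-Sign\'e and N.~Sanhueza-Matamala, \emph{Ramsey numbers of cycles in random graphs}, arXiv:2208.13028.

\bibitem{BD} D.~Bal and L.~DeBiasio, \emph{Large monochromatic components in expansive hypergraphs}, arXiv:2302.06669.

\bibitem{Beck} J.~Beck, \emph{On size Ramsey number of paths, trees, and circuits.~I}, J. Graph Theory 7 (1983), 115--129.

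\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov, \emph{The size Ramsey number of a directed path}, J. Combin. Theory Ser.~B 102 (2012), 743--755.

\bibitem{CJK} D.~Clemens, M.~Jenssen, Y.~Kohayakawa, N.~Morrison, G.~O.~Mota, D.~Reding and B.~Roberts, \emph{The size-Ramsey number of powers of paths}, J. Graph Theory 91 (2019), 290--299.

\bibitem{DP1} A.~Dudek and P.~Pra\l{}at, \emph{An alternative proof of the linearity of the size-Ramsey number of paths}, Combin. Probab. Comput. 24 (2015), 551--555.

\bibitem{DP2} A.~Dudek and P.~Pra\l{}at, \emph{On some multicolour Ramsey properties of random graphs}, arXiv:1601.02564.

\bibitem{FK} A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999), 175--220.

\bibitem{GG} L.~Gerencs\'er and A.~Gy\'arf\'as, \emph{On Ramsey-type problems}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 10 (1967), 167--170.

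\bibitem{KM1} P.~Keevash and P.~Michaeli, \emph{A very robust Ramsey theorem for matchings}, arXiv:2603.03139.

\bibitem{KM2} P.~Keevash and P.~Michaeli, \emph{A very robust Ramsey theorem for hypergraph matchings}, arXiv:2611.25893.

\bibitem{KKM} M.~Krivelevich, G.~Kronenberg and A.~Mond, \emph{Tur\'an-type problems for long cycles in random and pseudo-random graphs}, J. London Math. Soc. 107 (2023), 1519--1551.

\bibitem{L1} S.~Letzter, \emph{Path Ramsey number for random graphs}, Combin. Probab. Comput. 25 (2016), 612--622.

\bibitem{L2} S.~Letzter, \emph{An improvement on \L{}uczak's connected matchings method}, Bull. London Math. Soc. 54 (2022), 609--623.

\bibitem{Luc} T.~\L{}uczak, \emph{$R(C_n,C_n,C_n)\le(4+o(1))n$}, J. Combin. Theory Ser.~B 75 (1999), 174--187.

\bibitem{Pok} A.~Pokrovskiy, \emph{Partitioning edge-coloured complete graphs into monochromatic cycles and paths}, J. Combin. Theory Ser.~B 106 (2014), 70--97.

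\end{thebibliography}

\end{document}
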